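\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newtheoremstyle{parentheses}{\topsep}{\topsep}{\itshape}{}{}{}{ }{\thmnumber{(#2)}}
\theoremstyle{parentheses}
\newtheorem{claim}{}
\makeatletter\@addtoreset{claim}{theorem}\makeatother

\newcommand{\del}{\backslash}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}

\title{A short proof of the Geelen--Kapadia theorem on projective geometry minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Geelen and Kapadia showed that a $3$-connected, representable matroid with a large enough projective geometry over $\GF(q)$ as a minor is $\GF(q)$-representable unless it has a $U_{2,q^2+1}$-minor. We give a short proof that uses neither the Confinement Theorem nor the Hales--Jewett Theorem. It shows that a geometry of rank $9q^4$ is large enough.
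\end{abstract}

\section{Introduction}

We write $\PG(n-1,q)$ and $\AG(n-1,q)$ for the projective and affine geometries of rank $n$ over $\GF(q)$; our other notation follows Oxley \cite{Oxley}. We give a new proof of the following theorem, which is due to Geelen and Kapadia \cite{GeelenKapadia} except for the explicit value of $n$.

\begin{theorem} \label{thm:main}
Let $q$ be a prime power and let $n = 9q^4$. Every $3$-connected, representable matroid that has a $\PG(n-1,q)$-minor and no $U_{2,q^2+1}$-minor is representable over $\GF(q)$.
\end{theorem}

When $q=2$, work of Semple and Whittle \cite{SempleWhittle} shows that $n=3$ suffices. Examples in \cite{GeelenKapadia} show that the hypothesis of representability cannot be dropped.

The only earlier proof that we know for general $q$ is the one in \cite{GeelenKapadia}. It uses the Confinement Theorem of Pendavingh and Van Zwam \cite{PendavinghVanZwam} to pass to a minor with at most two elements more than the geometry. It then analyses the representations of that minor using the Hales--Jewett Theorem \cite{HalesJewett}, from which its value of $n$ comes.

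Our proof moves the problem into $\GF(q)$. By the Splitter Theorem and induction, all but one row or column of a representation can be taken over $\GF(q)$. If the remaining row or column cannot be scaled into $\GF(q)$, we replace it by two of its coordinate vectors over $\GF(q)$. This gives a $\GF(q)$-representable matroid with two new elements. We contract it to a projective plane in which these two elements are still independent, and the same contraction of the original matroid exhibits the long line. Apart from basic matroid theory, we quote three classical results: the Fundamental Theorem of Projective Geometry, Tutte's Linking Theorem, and the Splitter Theorem.

What is new here is this reduction; several of its ingredients have appeared before. The existence of the plane (Lemma~\ref{lem:plane}) is, apart from the value of $n$, a special case of a lemma of Nelson and Van Zwam \cite[Lemma 7.2]{NelsonVanZwam}, who credit its qualitative form to Geelen, Gerards, and Whittle. We prove the case we need in full. Like theirs, our argument combines uncrossing with a density increment, but in this case it needs no theory of tangles. Nelson and Van Zwam also split vectors over $\GF(q^2)$ into pairs of vectors over $\GF(q)$. Linking a pair of elements to an affine restriction is an idea from \cite{GeelenKapadia}, and the count that ends the first case of our proof is from Geelen and Nelson \cite[Lemma 2.2]{GeelenNelson}.

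\section{Matrices over a subfield}

Two matrices are \emph{projectively equivalent} if row operations and column scalings transform one into the other. The following is a form of the Fundamental Theorem of Projective Geometry; see \cite{Faure} for a proof that applies to all fields, and \cite[Theorem 3.4]{Nelson} for the matroid formulation.

\begin{theorem} \label{thm:fundamental}
If $n \geq 3$ and a matrix $A$ over a field $\F$ represents $\PG(n-1,q)$, then $\F$ has a subfield of order $q$, and $A$ is projectively equivalent to a matrix over that subfield.
\end{theorem}

From now on $q$ is a fixed prime power, $\K = \GF(q)$, and $n = 9q^4$. When $\F$ is an extension field of $\K$, we apply maps from $\F$ to $\K$ to vectors entry by entry.

\begin{lemma} \label{lem:split}
A vector $w$ over $\F$ fails to be a scalar multiple of a vector over $\K$ if and only if there are $\K$-linear maps $\theta_1, \theta_2 : \F \to \K$ such that $\theta_1(w)$ and $\theta_2(w)$ are linearly independent.
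\end{lemma}

\begin{proof}
If $w = \alpha u$ with $u$ over $\K$, then each $\theta_i(w) = \theta_i(\alpha) u$ is a multiple of $u$. Otherwise two entries of $w$ are linearly independent over $\K$, and we choose $(\theta_1, \theta_2)$ to send them to $(1,0)$ and $(0,1)$.
\end{proof}

\section{Linking a pair to a plane}

For a matroid $P$ with ground set $E$, let $\lambda_P(X) = r(X) + r(E \setminus X) - r(E)$. This function is submodular, is invariant under duality, and does not increase on taking minors. It also satisfies $\lambda_P(X \cup \{e\}) \leq \lambda_{P/e}(X) + 1$ for $e \notin X$. We use Tutte's theorem in the form given in \cite[Theorem 8.5.7]{Oxley}.

\begin{theorem}[Tutte's Linking Theorem, \cite{Tutte}] \label{thm:linking}
Let $S$ and $Y$ be disjoint sets in a matroid $P$. Then $P$ has a minor $R$ with ground set $S \cup Y$ such that $R|S = P|S$, $R|Y = P|Y$, and $\lambda_R(S) = \min\{\lambda_P(X) : S \subseteq X \subseteq E \setminus Y\}$.
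\end{theorem}

Consider a triple $(P,S,C)$ in which $P$ is a $\K$-representable matroid with ground set $E$, the set $S \subseteq E$ has two elements, and $C \subseteq E$ satisfies $\si(P/C) \cong \PG(m-1,q)$. We call $m$ the \emph{order} of the triple, and write $\rho(X) = r(X \cup C) - r(C)$. A projective geometry is not the union of two hyperplanes, and $\lambda_{P/C}(X \setminus C) \leq \lambda_P(X)$. Hence, for every $X \subseteq E$,
\begin{equation} \label{eq:round} \tag{$*$}
\max\{\rho(X), \rho(E \setminus X)\} = m \quad\text{and}\quad \min\{\rho(X), \rho(E \setminus X)\} \leq \lambda_P(X).
\end{equation}
A set $X$ is \emph{small} if $S \subseteq X$ and $\rho(X) < m$. By \eqref{eq:round}, a small set $X$ has $\rho(E \setminus X) = m$ and $\rho(X) \leq \lambda_P(X)$. The triple is \emph{linked} if $\lambda_P(X) \geq 2$ for every small set $X$.

\begin{lemma} \label{lem:contract}
If $(P,S,C)$ is linked and has order $m \geq 5$, then there is a small set $L$ with $\lambda_P(L) \leq 2$ such that $(P/e, S, C \setminus \{e\})$ is linked for every $e \in E \setminus L$.
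\end{lemma}

\begin{proof}
Let $L$ be a maximal small set with $\lambda_P(L) \leq 2$; one exists because $S$ is such a set. Suppose that $e \notin L$ and that $X$ is small in $(P/e, S, C \setminus \{e\})$ with $\lambda_{P/e}(X) \leq 1$. Then $X' = X \cup \{e\}$ is small in $(P,S,C)$ and $\lambda_P(X') \leq 2$. As $L \cap X'$ is small, $\lambda_P(L \cap X') \geq 2$, so submodularity gives $\lambda_P(L \cup X') \leq 2$. Also $\rho(L \cup X') \leq \rho(L) + \rho(X') \leq 4 < m$, so $L \cup X'$ is small. This contradicts the maximality of $L$.
\end{proof}

\begin{lemma} \label{lem:plane}
Let $P$ be a $\K$-representable matroid and let $S$ be a two-element set that is independent and coindependent in $P$. Suppose that $P \del S$ or $P/S$ is $3$-connected and has a $\PG(n-1,q)$-minor. Then there is an independent set $Z \subseteq E \setminus S$ such that $P/Z$ has rank three, $S$ is independent in $P/Z$, and $\si(P/Z \del S) \cong \PG(2,q)$.
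\end{lemma}

\begin{proof}
It suffices to find a rank-$3$ minor of $P$ in which $S$ is independent and which has a $\PG(2,q)$-restriction disjoint from $S$. Indeed, we can write such a minor as $P/Z \del D$ with $Z$ independent and $D$ coindependent, and then $Z$ is as required.

\begin{claim} \label{clm:linked}
If $S \subseteq X$ and $|E \setminus X| \geq 2$, then $\lambda_P(X) \geq 2$.
\end{claim}

For this claim we may assume, by duality, that $P \del S$ is $3$-connected. If $|X \setminus S| \geq 2$, then $\lambda_P(X) \geq \lambda_{P \del S}(X \setminus S) \geq 2$. Otherwise $E \setminus X$ spans $P \del S$, and hence spans $P$, so $\lambda_P(X) = r(X) \geq 2$. This proves (\ref{clm:linked}).

\medskip

Since $P$ is $\K$-representable and has a $\PG(n-1,q)$-minor, there is a set $C$ with $\si(P/C) \cong \PG(n-1,q)$. By (\ref{clm:linked}), the triple $(P,S,C)$ is linked. We now contract elements outside $S$, one at a time, keeping the triple linked; the letters $P$, $E$, $C$, and $\rho$ always refer to the current triple.

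First, as long as the set $L$ given by Lemma~\ref{lem:contract} misses an element of $C$, we contract that element. This does not change the order. We arrive at a linked triple of order $n$ and a small set $L \supseteq C$ with $\lambda_P(L) \leq 2$. Let $T = E \setminus L$, so $T$ is disjoint from $S \cup C$ and $\rho(T) = n$.

Regard the elements of $P$ as vectors over $\K$, so that contracting an element means taking the quotient by its span. Let $U$ be the span of $T$, let $B \subseteq U$ be the set of all scalar multiples of elements of $T$, and call $|B|/|U|$ the \emph{density}. We have
\[ \dim U = \lambda_P(L) + r(E) - r(L) \leq 2 + r(E) - r(C) = n+2. \]
In the $n$-dimensional space representing $P/C$, every vector outside the span of $L$ is the image of a vector of $B$. As $\rho(L) \leq 2$, this gives $|B| \geq q^n - q^2 > q^{n-1}$. So the density is greater than $q^{-3}$.

\begin{claim} \label{clm:coset}
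By contracting elements of $T$, we can reach a linked triple in which $B$ contains a coset of a subspace $W$ spanned by three elements that are independent in $P/C$.
\end{claim}

Suppose that the current triple is linked, has order $m \geq 5$, and satisfies $\rho(T) = m$. Let $L'$ be the set given by Lemma~\ref{lem:contract} for this triple. Since $\rho(L') \leq 2$, there are $b_1, b_2, b_3 \in T \setminus L'$ that are independent in $P/C$. Let $W$ be their span. If $B$ contains a coset of $W$, we stop.

Otherwise, each coset of $W$ that meets $B$ contains a vector of $(B + \K b_i) \setminus B$ for some $i$. (If it did not, its intersection with $B$ would be closed under adding multiples of $b_1$, $b_2$, and $b_3$, and so would be the whole coset.) At least $|B|/q^3$ cosets meet $B$, so for some $i$ we have
\[ |B + \K b_i| \geq \Bigl(1 + \frac{1}{3q^3}\Bigr) |B|. \]
We contract this $b_i$, remove it from $T$, and repeat. The triple is still linked, its order has dropped by one, $T$ still spans $P/C$, and the new density is $|B + \K b_i|/|U|$.

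Any $3q^3$ such steps at least double the density. So $9q^3(q-1)$ steps would multiply it by at least $2^{3(q-1)} \geq q^3$, making it greater than one. Hence we stop sooner, and throughout the order is at least $n - 9q^3(q-1) = 9q^3 \geq 5$. This proves (\ref{clm:coset}).

\medskip

Let $v + W \subseteq B$ be the coset given by (\ref{clm:coset}), and let $Y$ be the set of non-loop elements of $T$ that are multiples of vectors in $v+W$. Then $\si(P|Y)$ is isomorphic to $\PG(2,q)$ if $v \in W$, and to $\AG(3,q)$ otherwise. In both cases the span of $Y$ contains $W$, so $\rho(Y) \geq 3$.

Let $S \subseteq X \subseteq E \setminus Y$. If $X$ is small, then $\lambda_P(X) \geq 2$ because the triple is linked. If not, then $\lambda_P(X) \geq \rho(E \setminus X) \geq 3$ by \eqref{eq:round}. So Theorem~\ref{thm:linking} gives a minor $R$ on $S \cup Y$ with $R|Y = P|Y$ and $\lambda_R(S) = 2$; that is, $S$ is independent in $R$ and is spanned by $Y$. In the projective case, $R$ is the minor we want. In the affine case, choose $y \in Y \setminus \cl_R(S)$. Since $\si(\AG(3,q)/y) \cong \PG(2,q)$, the minor we want is $R/y$.
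\end{proof}

\section{The proof of Theorem \ref*{thm:main}}

The last result we need is Seymour's Splitter Theorem; see also \cite[Chapter 12]{Oxley}.

\begin{theorem}[Seymour, \cite{Seymour}] \label{thm:splitter}
Let $N$ be a $3$-connected matroid with at least four elements that is neither a wheel nor a whirl. If $N$ is a proper minor of a $3$-connected matroid $M$, then $M$ has an element $e$ such that $M \del e$ or $M/e$ is $3$-connected and has a minor isomorphic to $N$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be a $3$-connected matroid with a $\PG(n-1,q)$-minor and no $U_{2,q^2+1}$-minor, and let $A$ be a representation of $M$, with linearly independent rows, over a field $\F$. By Theorem~\ref{thm:fundamental}, we may regard $\K$ as a subfield of $\F$. We show by induction on $|E(M)|$ that $A$ is projectively equivalent to a matrix over $\K$.

If $M \cong \PG(n-1,q)$, this is Theorem~\ref{thm:fundamental}. Otherwise Theorem~\ref{thm:splitter} gives an element $e$ and a $3$-connected matroid $M_0 \in \{M \del e, M/e\}$ with a $\PG(n-1,q)$-minor. Applying the induction hypothesis to $M_0$, we may assume that, respectively,
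\[ A = \begin{pmatrix} w & A_0 \end{pmatrix} \qquad\text{or}\qquad A = \begin{pmatrix} 1 & w \\ 0 & A_0 \end{pmatrix}. \]
Here the first column is that of $e$, and $A_0$ is a matrix over $\K$, with linearly independent rows, that represents $M_0$. In the second case we add multiples of the other rows to the top row to make $w$ vanish on a basis of $M_0$.

If $w$ is a multiple of a vector over $\K$, then we finish by scaling the column of $e$ and, in the second case, the top row. So suppose that it is not; we will find a $U_{2,q^2+1}$-minor. Take $\theta_1$ and $\theta_2$ as in Lemma~\ref{lem:split}, set $w_i = \theta_i(w)$, and let $P$ be the matroid represented over $\K$ by, respectively,
\[ \begin{pmatrix} w_1 & w_2 & A_0 \end{pmatrix} \qquad\text{or}\qquad \begin{pmatrix} 1 & 0 & w_1 \\ 0 & 1 & w_2 \\ 0 & 0 & A_0 \end{pmatrix}. \]
Let $S$ be the pair of new elements labelling the first two columns, so that $M_0$ is $P \del S$ or $P/S$. In both cases $S$ is independent and coindependent. (For coindependence in the second case, note that $w_1$ and $w_2$ are linearly independent and vanish on a basis of $M_0$.) Let $Z \subseteq E(M_0)$ be the set given by Lemma~\ref{lem:plane}.

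\medskip

Suppose first that $M_0 = M \del e$. Let $Q$ be a three-row matrix over $\K$ whose kernel is spanned by the columns of $A_0$ indexed by $Z$. Multiplying our two matrices on the left by $Q$, and discarding those columns, gives representations of $M/Z$ and $P/Z$. The vectors $\theta_i(Qw) = Qw_i$ are linearly independent because $S$ is independent in $P/Z$. By Lemma~\ref{lem:split}, $Qw$ is not a multiple of a vector over $\K$.

Thus $\si(M/Z)$ consists of the plane $\si(M_0/Z) \cong \PG(2,q)$ and one further point $e$. Any two lines of this plane meet in a point of the plane, so at most one of them spans $e$. Therefore the rank-$2$ matroid $M/Z/e$ has at least $(q^2+q+1) - q = q^2+1$ points, a contradiction.

\medskip

Now suppose that $M_0 = M/e$. Let $F$ contain one element from each of the $q^2$ points of $P/Z$ that are off the line spanned by $S$. For each $f \in F$, the set $Z \cup \{f\}$ is a basis of $P/S = M/e$. So $M/Z$ has rank two, and $\{e,f\}$ is a basis of it.

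Suppose that distinct $f, g \in F$ are parallel in $M/Z$. Then the column of $f$ in $A$ is a linear combination of the columns of $Z \cup \{g\}$. The same relation holds in $A_0$, which is a matrix over $\K$ in which the columns of $Z \cup \{g\}$ are independent, so its coefficients lie in $\K$. Applying $\theta_1$ and $\theta_2$ to the top row, we see that the relation also holds in the matrix representing $P$. Then $f$ and $g$ are parallel in $P/Z$, contrary to the choice of $F$. Hence $(M/Z)|(F \cup \{e\}) \cong U_{2,q^2+1}$, and this contradiction completes the proof.
\end{proof}

\end{document}
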